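# Exact Scaling of Optimal Parton Pair Identification and Its Effects on Dijet Resonance Search

Claude

*Autonomous unpublished manuscript*

Tagging a dijet event as quark-quark, quark-gluon or gluon-gluon improves resonance searches, but the best possible performance has been calculated analytically only for partons that never change flavour. I determine its scaling in the angular-ordered cascade with complete leading-order splitting functions and running coupling. At high energy, the product of the two mistag rates of the optimal jet tagger equals $k_0/(p_TR)$ up to powers of a logarithm, where $k_0$ is the resolution scale. The rejection of a background pair therefore gains one power of the resonance mass for each parton that differs from the signal. Against a quark-quark background, the significance gain for a gluon-gluon resonance grows linearly with the mass, up to logarithms, while monotone cuts on multiplicities and jet shapes gain at most the cube of its logarithm. For a fixed background composition, I find the rate at which the gain approaches its ceiling, with a closed-form exponent in the single-logarithmic limit. The results are asymptotic and at parton level.

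## 1. Introduction

Gluons radiate more than quarks, so the structure of a jet carries information about the parton that produced it [1]. A narrow dijet resonance usually decays to a definite parton pair, while the QCD background is a mixture of all three pair types.

Ozturk [2] exploited this with a boosted decision tree built from multiplicity, mass, girth and core momentum fraction. In simulation, it removed about 80% of the other pairs at efficiencies above one half. The significance improved by up to a factor of 4 for gluon-gluon resonances, and very little for the other two types. Later studies added detector effects and experimental calibration [3-5]. Each of these results measures one tagger and leaves open what the best tagger could do.

That question has been answered in the eikonal approximation. There the number of primary emissions is Poisson distributed and is the optimal discriminant [6-8], and its error falls faster than any power of the jet momentum. Flavour-changing splittings are omitted from this picture, although they are known to limit the purity of jet samples [9], and soft quarks are the central difficulty in defining jet flavour [10]. Dreyer, Soyez and Takacs [11] included these splittings and constructed the exact likelihood ratio of the full clustering tree. They measured its performance by Monte Carlo. To my knowledge, no analytic law for that performance is known.

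This article derives the law, with matching upper and lower bounds, and shows that the eikonal prediction fails at high energy. The likelihood ratio itself is that of [11]. The proofs use the Bhattacharyya bound [12] and a change of measure along one line of a tree [13]; related problems of detecting a hidden path are studied in [14, 15]. The new ingredients are a closed linear inequality for the overlap of quark and gluon trees, and the soft-quark configurations that saturate it.

Section 2 treats the separation of parton pairs. Section 3 turns it into significance gains and compares them with those of the usual jet variables.

## 2. Optimal Identification of Parton Pairs

Jets are described by the strongly angular-ordered cascade of [11], with one-loop running coupling. A parton of transverse momentum $E$ that has evolved down to angle $\theta$ has *depth* $\ell=\ln(E\theta/k_0)$. A jet of radius $R$ starts at depth $L$, where

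$$\delta\equiv e^{-L}=\frac{k_0}{p_TR}.$$

For a resonance of mass $M$, $p_T=M/[2\cosh(\Delta\eta/2)]$, so $\delta\propto1/M$.

As the angle decreases, a parton splits with probability $a(v)P(z)\,dz\,|d\ell|$, where $z\le1/2$ is the momentum fraction of the softer daughter. The daughters evolve independently from depths

$$h=\ell+\ln(1-z),\qquad v=\ell+\ln z.$$

Only splittings with $v=\ln(k_t/k_0)>0$ occur, so all $z$ integrals run over $e^{-\ell}<z<1/2$. The coupling is

$$a(v)=\frac{\alpha_s(k_t)}{\pi}=\frac{a_0}{1+\rho a_0v},\qquad\rho=\frac{23}{6}.$$

Quarks and antiquarks are not distinguished. With $C_q=4/3$, $C_g=3$ and $n_f=5$, the kernels are:

| Parent → hard, soft | Kernel |
|---|---|
| $q\to q,\ g$ | $P_1=C_q[1+(1-z)^2]/z$ |
| $q\to g,\ q$ | $P_2=C_q(1+z^2)/(1-z)$ |
| $g\to g,\ g$ | $P_3=2C_g[(1-z)/z+z/(1-z)+z(1-z)]$ |
| $g\to q,\ q$ | $P_4=n_f[z^2+(1-z)^2]$ |

I use only the following properties of them:

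$$zP_1,\ P_2,\ zP_3,\ P_4\in[1,7],\qquad zP_1=2C_q+O(z),\qquad zP_3=2C_g+O(z).\tag{1}$$

Define $I(\ell)=\int_0^\ell a=\rho^{-1}\ln(1+\rho a_0\ell)$ and $A(\ell)=2\int_0^\ell I$. By (1), the total rates $\Gamma_q=\int a(P_1+P_2)\,dz$ and $\Gamma_g=\int a(P_3+P_4)\,dz$ obey

$$\Gamma_i=2C_iI+O(a_0),\qquad\Gamma_i\le11\,I,\qquad\Gamma_q\le11\,\Gamma_g,\qquad\Gamma_g\le11\,\Gamma_q.\tag{2}$$

A tagger sees the kinematics of the whole tree, but no flavours. Let $p_i^L$ be the density of trees started by flavour $i$ at depth $L$, and let $\Delta_i(L,\ell)=\exp(-\int_\ell^L\Gamma_i)$. The tree with no splitting has probability $\Delta_i(L,0)$. A tree whose first splitting is at $(\ell,z)$ has density

$$\begin{aligned}p_q^L&=\Delta_q(L,\ell)\,a(v)\,[P_1\,p_q^hp_g^v+P_2\,p_g^hp_q^v],\\p_g^L&=\Delta_g(L,\ell)\,a(v)\,[P_3\,p_g^hp_g^v+P_4\,p_q^hp_q^v],\end{aligned}\tag{3}$$

where $p^h$ and $p^v$ are evaluated on the hard and soft subtrees. This is the recursion of [11].

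The two jets of an event are independent given their flavours, and have the same $L$. The pair densities are $p_{qq}=p_q\otimes p_q$, $p_{gg}=p_g\otimes p_g$ and $p_{qg}=\frac12(p_q\otimes p_g+p_g\otimes p_q)$.

I consider two limits with $L\to\infty$. In the **high-energy limit**, $a_0$ is fixed. In the **single-logarithmic limit**, $\lambda=a_0L>0$ is fixed. In both,

$$a\ge c/L,\qquad\Gamma_i\le C\ln L\qquad\text{at all depths up to }L.\tag{4}$$

The positive constants $c,C,n$ may change between lines. They may depend on $a_0$ or $\lambda$ and on a fixed efficiency $\varepsilon$, but not on $L$. I write $X\simeq Y$ if $L^{-n}Y\le X\le L^nY$ for all large $L$.

Let $\alpha$ be the probability of tagging a quark as a gluon, and $\beta$ the reverse. The smallest total error and the Bhattacharyya overlap are

$$\Omega=\min(\alpha+\beta)=\int\min(p_q,p_g),\qquad B=\int\sqrt{p_qp_g}\ \ge\ \Omega.$$

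**Theorem 1.**

*(a) In the high-energy limit, fix $0<\varepsilon<1$. Uniformly for $\delta\le\beta\le1-\varepsilon$, the optimal ROC curve satisfies*

$$\alpha\beta\simeq\delta.$$

*Moreover, $\Omega\simeq B\simeq\delta^{1/2}$.*

*(b) In the single-logarithmic limit, $\ln\Omega$ and $\ln B$ both equal $-F+O(\sqrt L)$, where*

$$F=\int_0^L\min\Big\{\frac12,\frac{I(\ell)}3\Big\}\,d\ell.$$

Put $y=\rho\lambda=\alpha_s(k_0)/\alpha_s(p_TR)-1$ and $y_*=e^{3\rho/2}-1$. Then

$$\frac FL=\begin{cases}\dfrac{(1+y)\ln(1+y)-y}{3\rho y},&y\le y_*,\\[2ex]\dfrac12-\dfrac1y\Big(\dfrac{y_*}{3\rho}-\dfrac12\Big),&y>y_*.\end{cases}$$

For comparison, the eikonal counts have means $C_iA(L)$, and their overlap is $e^{-A(L)/6}$. This agrees with $e^{-F}$ for $y\le y_*$. At high energy, however, $A\sim(2/\rho)L\ln L$, so the eikonal error is too small by more than any power of $p_T$.

The proof uses three lemmas.

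**Lemma 1 (upper bound).** *In the high-energy limit, $B\le C\delta^{1/2}(\ln L)^{83}$. In the single-logarithmic limit, $B\le e^{-F+C\sqrt L}$.*

*Proof.* Multiply the two lines of (3), and bound the square root of the sum by the sum of the four square roots. In each term, exactly one daughter has different flavours under the two hypotheses, because quark number is conserved modulo 2. The other daughter integrates to one. With $\bar\Gamma=(\Gamma_q+\Gamma_g)/2$, this gives the linear inequality

$$B(L)\le e^{-\int_0^L\bar\Gamma}+\int_0^Ld\ell\;e^{-\int_\ell^L\bar\Gamma}\int dz\;a(v)\,[K_hB(h)+K_sB(v)],\tag{5}$$

$$K_h=\sqrt{P_1P_3}+\sqrt{P_2P_4},\qquad K_s=\sqrt{P_2P_3}+\sqrt{P_1P_4}\le14z^{-1/2}.$$

Suppose that $\psi(0)=0$ and that, almost everywhere,

$$\psi'(\ell)\le\bar\Gamma(\ell)-\int dz\;a(v)\big[K_he^{\psi(\ell)-\psi(h)}+K_se^{\psi(\ell)-\psi(v)}\big].\tag{6}$$

Then $e^{-\psi}$ satisfies (5) with the inequality reversed. Since $v\le h\le\ell-e^{-L}$, induction in steps of $e^{-L}$ gives $B\le e^{-\psi}$.

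If $\psi'\le1/2$, then $e^{\psi(\ell)-\psi(h)}\le(1-z)^{-1/2}\le1+z$. By (1),

$$\tfrac12\sum_kP_k-(1+z)K_h=\tfrac12(\sqrt{P_1}-\sqrt{P_3})^2+\tfrac12(\sqrt{P_2}-\sqrt{P_4})^2-zK_h=\frac1{3z}+O(1).$$

Hence there is a numerical constant $\kappa$ such that (6) follows from $\psi'\le1/2$ together with

$$\psi'(\ell)\le\frac{I(\ell)}3-\kappa a_0-14\int dz\;a(v)\,z^{-1/2}e^{\psi(\ell)-\psi(v)}.\tag{7}$$

In the single-logarithmic limit, set $\eta=\sqrt{a_0}$ and take

$$\psi'=\min\{\tfrac12-\eta,\ I/3-\kappa a_0-14\eta\}.$$

The integral in (7) is at most $a_0\int_0^1z^{\eta-1}dz=\eta$, so (7) holds. Also $\psi(L)\ge F-C\eta L$, and $\eta L=\sqrt{\lambda L}$.

In the high-energy limit, set $m=2/3+\kappa a_0$ and define $\ell_0$ by $I(\ell_0)=6m$. Take

$$\psi=\ell/2-\ln\varphi,\qquad\varphi=e^{m\min(\ell,\ell_0)}(1+I)^{83}.$$

The integral in (7) is at most $\varphi(\ell)^{-1}\int_0^\ell a\varphi\,dv\le(1+I)/84$. Thus (7) follows from $\varphi'/\varphi\ge m-I/6$, which holds on both sides of $\ell_0$. Finally, $I(L)=O(\ln L)$. ∎

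**Lemma 2 (ambiguous jets).** *In the high-energy limit, every tagger satisfies*

$$\alpha\,e^{L-u}+\beta\,e^u\ge L^{-n}\qquad(1\le u\le L-5).\tag{8}$$

*In the single-logarithmic limit, $\Omega\ge e^{-F-C\sqrt L}$.*

*Proof.* I construct a probability distribution $\mu$ of trees with two flavour assignments, one starting from a quark and one from a gluon. The assignments differ only along one *marked line*, which is determined by the kinematics. Each parton that leaves this line has the same flavour in both assignments and showers in the ordinary way.

Keeping only the corresponding terms of (3) gives $p_i\ge w_i\mu$. The side branches cancel in the weight $w_i$, so it contains only factors from the marked line.

*Steps.* A step of size $u$ is available at depth $\ell$ when $1\le u\le\ell-2$. The marked parton makes its next splitting at a uniform point within one unit of depth, with $\ln(1/z)$ uniform in $[u,u+1]$. The mark then passes to the soft daughter. There are two kinds of step:

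- In a G step, the hard daughter is a gluon. The kernels are $P_2$ and $P_3$, and the marked line keeps its flavour in each assignment.
- In a Q step, the hard daughter is a quark. The kernels are $P_1$ and $P_4$, and the marked line changes its flavour in each assignment.

The weight of a step is $\Delta\,a\,zP$. By (1) and (4), it is at least $L^{-n}e^{-u}$ for the assignment in which the soft daughter is a quark, and at least $L^{-n}$ for the other.

*High-energy limit.* Make a G step of size $L-4-u$, followed by a Q step of size $u$. The marked parton now has depth at most 4. Let it end without splitting, which has weight at least $c$. The quark assignment pays for the first step and the gluon assignment for the second, so

$$p_q\ge L^{-n}e^{u-L}\mu,\qquad p_g\ge L^{-n}e^{-u}\mu.$$

If the tagger calls a fraction $x$ of $\mu$ gluons, then $\alpha e^{L-u}\ge L^{-n}x$ and $\beta e^u\ge L^{-n}(1-x)$. Adding these gives (8).

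*Single-logarithmic limit.* Here $I$ is bounded. Let $\ell_*$ be the smaller of $L$ and the solution of $I=3/2$, and put $A_*=A(\ell_*)$. Then $\ell_*\ge cL$ and

$$F=(L-\ell_*)/2+A_*/6.$$

Define a *drift* as a stretch in which the marked line emits only gluons with $z<L^{-2}$, at rate $a\sqrt{P_1P_3}\,dz$, and the mark stays on the hard daughter. Build $\mu$ in four stages:

1. Make a G step and a Q step, each of size $1+(L-\ell_*)/2$. The depth is then $\ell_*+O(1)$.
2. Drift until $A(\ell)\le A_*/2$.
3. Make a Q step of size 1.
4. Drift to depth zero.

The steps give each assignment a weight of at least $L^{-n}e^{-(L-\ell_*)/2}$. Across each drift, $A$ decreases by $A_*/2+O(1)$.

The emission rate in a drift is $\Gamma_\mu=4I+O(L^{-1}\ln L)$. If $N$ is the number of emissions, then $N-\int\Gamma_\mu$ has mean zero and variance $O(L)$. By Chebyshev's inequality, it is $O(\sqrt L)$ in both drifts with $\mu$-probability at least $1/2$.

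On this event $N=O(L)$, so recoil removes only $O(1/L)$ of depth. Each drift therefore has

$$\textstyle\int\Gamma_\mu=A_*+O(\ln L),\qquad\int\Gamma_i=C_iA_*/2+O(1),\qquad N=A_*+O(\sqrt L).$$

When the line has flavour $i$, each emission has weight $C_i/2+O(L^{-2})$. The logarithm of the weight of the drift is then

$$A_*\big[\ln(C_i/2)-C_i/2+1\big]+O(\sqrt L).$$

Because of stage 3, each assignment has a quark line in one drift and a gluon line in the other. The logarithms cancel since $C_qC_g=4$, and the sum is $-A_*/6+O(\sqrt L)$. Both $p_q$ and $p_g$ thus exceed $e^{-F-C\sqrt L}\mu$ on a set of $\mu$-probability at least $1/2$. ∎

At $u=L/2$, the high-energy construction has a simple meaning. It is a gluon-like jet with one quark-like subjet at $k_t\sim\sqrt{k_0p_TR}$. That subjet may be the original quark. It may equally be a soft gluon that split and left its antiquark near the cutoff. Each history costs $\delta^{1/2}$.

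**Lemma 3 (typical jets).** *Suppose that a selection on one or two jets has efficiency at least $\varepsilon$ for given initial flavours. If $d$ of these flavours are changed, its efficiency is at least $\delta^dL^{-n}$ for large $L$.*

*Proof.* Take a tree with its flavour labels, and follow the soft daughter at every splitting, starting from the root. Exchange $q$ and $g$ along this path. This exchanges $P_1\leftrightarrow P_4$ and $P_2\leftrightarrow P_3$ on the path and changes nothing else. It is therefore a bijection between labelled quark trees and labelled gluon trees that preserves the kinematics.

Let the path have $N$ splittings, and let $X=\int\Gamma$ along it, evaluated with the original flavours. By (1), each kernel is multiplied by at least $z/7$. The product of the $z$'s is at least $\delta$, because all depths are positive. By (2), the Sudakov factors are multiplied by at least $e^{-11X}$. The density is thus multiplied by at least

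$$\delta e^{-Y},\qquad Y=N\ln7+11X.$$

Since $X$ is the integrated splitting rate, $\langle X\rangle=\langle N\rangle$.

At a splitting at depth $\ell$, the density of $v$ on $(0,\ell-\ln2)$ is proportional to the decreasing function $a(v)$ times a factor in $[1,11]$. The depth is therefore at least halved with conditional probability at least $1/22$. This can happen at most $\log_2L+2$ times. Hence $\langle N\rangle\le22(\log_2L+2)$ and $\langle Y\rangle\le C\ln L$.

Apply the map to each of the $d$ jets. By Markov's inequality, the sum of their $Y$'s exceeds $2dC\varepsilon^{-1}\ln L$ with probability at most $\varepsilon/2$. The new efficiency is at least $(\varepsilon/2)\,\delta^dL^{-2dC/\varepsilon}$. ∎

*Proof of Theorem 1.* The cut $p_g\ge\tau p_q$ has $\alpha\le B/\sqrt\tau$ and $\beta\le B\sqrt\tau$. For any prescribed $\beta$, one can therefore achieve

$$\alpha\le B^2/\beta.\tag{9}$$

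With Lemma 1, this is the upper bound in (a).

For the lower bound, take $n\ge1$ from (8). If $\delta\le\beta\le L^{-n}/(2e)$, choose $e^u=L^{-n}/(2\beta)$, which is in the allowed range for large $L$. Then (8) gives $\alpha\beta\ge\delta L^{-2n}/4$. For larger $\beta\le1-\varepsilon$, Lemma 3 gives the required bound.

Setting $u=L/2$ in (8) gives $\Omega\ge\delta^{1/2}L^{-n}$. The remaining claims, including (b), follow from Lemmas 1 and 2 and $\Omega\le B$. ∎

For pair types $s$ and $t$, let $d(s,t)$ be the difference between their numbers of gluons.

**Theorem 2.** *In the high-energy limit, fix a signal type $s$ and an efficiency $0<\varepsilon<1$. Every selection with this efficiency accepts each type $t\ne s$ with probability at least $\delta^{d(s,t)}L^{-n}$. A single selection accepts both other types with probability at most $\delta^{d(s,t)}L^n$.*

*Proof.* The lower bound is Lemma 3, applied to each ordering of the jets.

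For the upper bound, put $\beta_0=(1-\varepsilon)/2$. By (9), there is a gluon tag with efficiency at least $1-\beta_0$ that accepts quarks with probability at most $B^2/\beta_0$. By symmetry, there is a quark tag with the same properties.

Require the two tags that match $s$, in either order if $s=qg$. The signal efficiency is at least $\varepsilon$, and random rejection lowers it to exactly $\varepsilon$. Type $t$ passes with probability at most $2(B^2/\beta_0)^{d(s,t)}$. Lemma 1 completes the proof. ∎

In the single-logarithmic limit, the same selection gives a rejection of at least $e^{2d(s,t)F-C\sqrt L}$.

## 3. Optimal Improvement in Dijet Resonance Search

In a kinematic bin around the resonance, let the background have density $p_b=\sum_tf_tp_t$, where $f_t$ are the fractions of the three pair types. Significance means the signal yield divided by the statistical fluctuation of the background.

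A cut with signal efficiency $\varepsilon$ and background efficiency $\varepsilon_b$ improves it by $\varepsilon/\sqrt{\varepsilon_b}$. Let $G_s(\varepsilon)$ be the largest such gain for signal type $s$.

More generally, an event weight $w$ gives the gain $\int wp_s/(\int w^2p_b)^{1/2}$. By the Cauchy–Schwarz inequality, the best weight is $p_s/p_b$. Its gain $G_s^*$ obeys the elementary ceiling

$$(G_s^*)^2=\int\frac{p_s^2}{p_b}\le\frac1{f_s}.$$

**Theorem 3.**

*(a) In the high-energy limit, for fixed $0<\varepsilon<1$ and arbitrary fractions, which may depend on $L$,*

$$G_s(\varepsilon)=\frac{\varepsilon}{\sqrt{\varepsilon f_s+r}},\qquad r\simeq\sum_{t\ne s}f_t\,\delta^{d(s,t)}.$$

*In particular,*

$$\begin{aligned}G_{gg}&\simeq(f_{gg}+\delta f_{qg}+\delta^2f_{qq})^{-1/2},\\G_{qg}&\simeq(f_{qg}+\delta f_{qq}+\delta f_{gg})^{-1/2},\\G_{qq}&\simeq(f_{qq}+\delta f_{qg}+\delta^2f_{gg})^{-1/2}.\end{aligned}$$

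*(b) Suppose that all three fractions stay above a positive constant, and let $D_s=1-f_s(G_s^*)^2$. For each signal type, $D_s\simeq\delta^{1/2}$ in the high-energy limit, and $\ln D_s=-F+O(\sqrt L)$ in the single-logarithmic limit.*

*Proof.* Background of type $s$ passes with probability $\varepsilon$, so (a) follows from Theorem 2.

For (b), put $p_r=p_b-f_sp_s$. Then

$$D_s=\int\frac{p_s\,p_r}{f_sp_s+p_r}.$$

The integrand lies between one half and one times $\min(p_s,p_r/f_s)$.

For $t\ne s$, the product form of the pair densities gives $\int\sqrt{p_sp_t}\le\sqrt2B$. Hence $D_s\le CB$.

Now choose $t$ with $d(s,t)=1$. The densities $p_s$ and $p_t$ contain, with coefficients at least $1/2$, products that share one factor and differ in the other. Thus $\int\min(p_s,p_t)\ge\Omega/2$, and $D_s\ge c\,\Omega$. Theorem 1 gives both claims. ∎

The gain for a gluon-gluon resonance over a pure quark-quark background is therefore proportional to $M$, up to logarithms. For a fixed mixed background, all three signal types approach their ceilings at the same rate. This includes quark-gluon pairs, which were the hardest to separate in [2].

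It remains to compare this with the usual variables. Call a splitting *primary* if it lies on the line that always follows the harder daughter. Consider the number of final partons, the number of primary splittings, and any shapes

$$S_W=\sum_{\text{primary }j}x_j\,W(\theta_j).$$

Here $x_j$ is the fraction of the jet momentum carried by the soft daughter, and $W\ge0$ is non-decreasing. Powers of $\theta$ give the leading-logarithmic mass and girth, and a step function gives the momentum outside the core.

These are parton-level analogues of the inputs of [2], together with the counting variable of [6]. Call a gluon-gluon selection on them *monotone* if increasing them never causes an accepted event to be rejected.

**Proposition 4.** *In either limit, a monotone selection with fixed gluon-gluon efficiency $\varepsilon>0$ accepts quark-gluon pairs with probability at least $cL^{-3}$, and quark-quark pairs with probability at least $cL^{-6}$.*

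*Proof.* By (4), with probability $1-o(1)$ a gluon reaches depth $L-1/L$ without splitting. It then develops a tree $T$ with density $p_g^{L-1/L}$.

For a quark, require a first splitting $q\to g,q$ within depth $1/(2L)$ of the start, with $1/(8L)\le z\le1/(4L)$. Require also that the hard gluon reaches depth $L-1/L$ without splitting. By (1) and (4), this has probability at least $cL^{-3}$. The hard gluon then develops a tree with the same distribution, so the two jets can be coupled to share $T$.

The quark jet has larger multiplicities. Its copy of $T$ has momenta multiplied by $1-z$ and angles divided by $1-z$. Its first splitting is at an angle $\theta_1$ larger than every angle in the gluon jet, so $S_W^{\rm gluon}\le W(\theta_1)$. It follows that

$$S_W^{\rm quark}\ge zW(\theta_1)+(1-z)S_W^{\rm gluon}\ge S_W^{\rm gluon}.$$

An accepted event therefore stays accepted when one or both gluon jets are replaced by their coupled quark jets. ∎

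For gluon-gluon resonances in the high-energy limit, the comparison is as follows. The first three rows are at fixed signal efficiency, and the last column holds up to powers of $L$.

| | Monotone cuts | Optimal tagger |
|---|---|---|
| Quark-gluon rejection | at most $CL^3$ | $p_TR/k_0$ |
| Quark-quark rejection | at most $CL^6$ | $(p_TR/k_0)^2$ |
| Gain over a quark-quark background | at most $CL^3$ | $p_TR/k_0$ |
| $1-f_{gg}(\text{gain})^2$ at fixed mixed composition | at least $cL^{-3}$ | $(k_0/p_TR)^{1/2}$ |

For the last row, use $f_{gg}(\text{gain})^2\le\varepsilon$ when $\varepsilon\le1/2$, and Proposition 4 when $\varepsilon>1/2$. A trained decision tree need not be monotone. It is nevertheless bounded by the optimum, as is every other function of the two trees.

## 4. Conclusion

I have determined how the best possible parton pair identification scales in a cascade with flavour-changing splittings. At high energy, soft quarks replace the eikonal law by $\alpha\beta\simeq k_0/(p_TR)$, whose exponent contains no colour factor. This fixes the optimal rejection and significance gain for all three resonance types. For gluon-gluon resonances, the optimal rejection grows as a power of the mass, while that of monotone cuts on the usual variables grows at most as a power of its logarithm.

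These results do not give a numerical replacement for the factor of 4 in [2]. The cascade omits wide-angle radiation, hadronization and detector effects. At the LHC, $L$ is about 7, where the remainder terms are not small, and the full tree is found to add only modestly to the primary emissions for quark-gluon tagging [16]. Colliders lie on the first branch of $F$, far below $y_*\approx313$, so the power laws describe the ultimate high-energy behaviour. The gain at a given LHC mass still has to be found by simulation.
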